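\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\let\labelindent\relax
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\BG}{\mathcal B_\Gamma}
\newcommand{\Th}{\mathfrak A}
\newcommand{\sem}[2]{#1\llbracket #2\rrbracket}
\newcommand{\ov}{\overline}
\newcommand{\rel}{\vartriangleleft}
\newcommand{\topc}{\mathsf{top}}
\newcommand{\Nat}{\mathit{Nat}}

\begin{document}

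\title{Refutational Completeness of HoCHC\\ by a Logical Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ong and Wagner proved that three inference rules refute every unsatisfiable set of \emph{higher-order constrained Horn clauses} (HoCHC), in the standard semantics and, more generally, in every complete frame. We give a short proof of their theorem. A logical relation compares elements of the frame with ground terms, and each unknown predicate is interpreted by the greatest element related to it. This structure satisfies the definite clauses and falsifies only goal clauses that can be refuted. The proof consists of one induction on terms and one on the size of finite derivations. It uses no immediate consequence operator, ordinals, continuity, normalisation or standardisation. It applies unchanged to infinite sets of clauses, and it yields linear refutations under any rule for selecting atoms.
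\end{abstract}

\section{Introduction}

Higher-order constrained Horn clauses were introduced by Cathcart Burn, Ong and Ramsay \cite{BOR18} to express safety problems for functional programs. Their unknowns are relations of arbitrary order, and their constraints come from a 1st-order background theory. The following system over the integers is adapted from \cite{OW19}.

\begin{example}[A system of clauses]\label{ex:main}
Let $\Nat:\iota\to o$ and $U:((\iota\to o)\to o)\to o$ be unknowns, and consider
\[
\begin{array}{ll}
\neg(x=0)\lor\Nat\,x & \neg\Nat\,(x-1)\lor\Nat\,x\\[2pt]
\neg(f\,\Nat)\lor U\,f\quad & \neg U\,(\lambda g.\,g\,y)\lor\neg(y<0).
\end{array}
\]
In the standard semantics $f$ ranges over all sets of sets of integers. One of them is the non-monotone $\delta$ whose only member is $\mathbb N$. If the first three clauses are iterated from the empty relations, then $U\,\delta$ becomes true only at stage $\omega+1$.
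\end{example}

Despite such behaviour, Ong and Wagner \cite{OW19} showed that a finitary resolution calculus refutes every unsatisfiable system. Their theorem implies that HoCHC is compact and that its standard and Henkin semantics agree on satisfiability. It also underlies later decidability results \cite{CORW21,JJR23}.

Their proof, the only one we know, has several stages. The clauses are converted to a program, whose immediate consequence operator is iterated through the ordinals. A theory of quasi-continuity shows that a goal clause which fails in the limit fails at a finite stage. That stage is unfolded into a term, which is $\beta$-normalised. A standardisation theorem, proved in the manner of \cite{K00}, rearranges the reductions, and these are finally simulated by resolution.

\emph{Can a model of an irrefutable system be written down directly?}

We show that it can, and so obtain a short proof of the theorem in its full generality (Theorem~\ref{thm:complete}).

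\paragraph{A Direct Completeness Proof}
Say that a ground atom \emph{succeeds} if it has a finite derivation from the definite clauses. Write $r\rel M$ if the term $M$ succeeds wherever the relation $r$ holds, arguments being compared by $\rel$ in turn. This is a logical relation of the kind used for computational adequacy \cite{P77,W93}. We interpret each unknown $R$ by
\[
\textstyle\bigsqcup\{r\mid r\rel R\}.
\]
An induction on terms shows that every term is related to its denotation. In particular the body of a clause for $R$ denotes a relation $r\rel R$, and so the clause holds by the very definition of the join. Moreover, true atoms succeed, so a false goal clause has an instance whose atoms all succeed. As in 1st-order logic \cite{S90}, the derivations of these atoms can be replayed as a refutation.

We use the \emph{greatest} interpretation that success permits, so no limit of approximations has to be analysed. Standardisation is not needed either, because success is defined by reduction at the head of an atom.

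\paragraph{Infinite Systems and Selection Rules}
Completeness is proved in \cite{OW19} for finite systems, and an extension through infinitary disjunctions is indicated there. Here the number of clauses plays no role. The refutations we obtain are linear, and the atom to be reduced at each step can be chosen freely.

\paragraph*{Outline}
Sec.~\ref{sec:prelims} recalls the setting. The model is built in Sec.~\ref{sec:model}, and Sec.~\ref{sec:res} concludes the completeness proof, which relies on no result from the literature. Secs.~\ref{sec:inv} and~\ref{sec:compact} derive semantic invariance and the version for compact theories. Sec.~\ref{sec:related} describes the origins of the ideas.

\section{Technical Preliminaries}\label{sec:prelims}

The definitions in this section are those of \cite{OW19}.

\subsection{Relational Higher-order Logic}

\subsubsection{Syntax}
\emph{Argument types} $\tau$ and \emph{relational types} $\rho$ are given by
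\[
\tau::=\iota\mid\rho\qquad\qquad\rho::=o\mid\tau\to\rho .
\]
The only other types are those of the form $\iota^n\to\iota$. Every relational type can be written $\ov\tau\to o$.

A \emph{background signature} $\Sigma$ consists of function symbols of types $\iota^n\to\iota$ and predicate symbols of types $\iota^n\to o$. The signature $\Sigma'$ extends it by \emph{foreground symbols} $R$ of relational types. Variables have argument types, and there are infinitely many of each.

\emph{Terms} are the simply typed $\lambda$-terms over $\Sigma'$ and the logical symbols $\neg,\land,\lor,\exists_\tau$ in which the body of each abstraction has relational type. They are identified up to renaming of bound variables. It follows that a term of type $\iota$ is an ordinary 1st-order term, made of function symbols and variables of type $\iota$. We call a term \emph{plain} if it has no logical symbols.

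\subsubsection{Semantics}
A \emph{frame} $\F$ gives each type $\sigma$ a non-empty set $\sem\F\sigma$. Here $\sem\F o=\{0,1\}$, and $\sem\F{\sigma\to\sigma'}$ is a set of functions from $\sem\F\sigma$ to $\sem\F{\sigma'}$. The usual meanings of $\land$, $\lor$ and $\exists_\tau$ must belong to the frame. A \emph{structure} $\B$ and a \emph{valuation} $\alpha$ map symbols and variables, respectively, to elements of their types, and determine denotations $\sem\B M(\alpha)$ in the usual way. Frames are required to satisfy
\begin{quote}
\emph{Comprehension}: for every signature, structure $\B$, valuation $\alpha$ and term $\lambda x.\,M$ without $\neg$, the function $s\mapsto\sem\B M(\alpha[x\mapsto s])$ belongs to the frame and equals $\sem\B{\lambda x.\,M}(\alpha)$.
\end{quote}
Abstractions containing $\neg$ will not occur. By comprehension, $\sem\F\rho$ contains the everywhere true relation $\top_\rho$, which is the denotation of $\lambda\ov x.\,y$ when $y$ has value $1$. We write $\B,\alpha\models F$ if $\sem\B F(\alpha)=1$, and $\B\models F$ if this holds for all $\alpha$.

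The \emph{join} $\bigsqcup X$ of $X\subseteq\sem\F\rho$ is the relation that holds of $\ov s$ just if some $r\in X$ does. A frame is \emph{complete} if it contains all such joins. The \emph{standard frame}, which contains all functions, is complete.

\subsection{Higher-order Constrained Horn Clauses}

Fix a 1st-order $\Sigma$-structure $\A$. A frame $\F$ \emph{expands} $\A$ if $\sem\F\iota$ is the domain of $\A$ and $\F$ contains the interpretation in $\A$ of each symbol of $\Sigma$. An \emph{expansion} of $\A$ in $\F$ is a $\Sigma'$-structure over $\F$ that agrees with $\A$ on $\Sigma$.

An \emph{atom} is a plain term of type $o$. According to its head, it is of exactly one of three kinds:
\begin{enumerate}
\item a \emph{background atom} $p\,\ov t$, where $p\in\Sigma$;
\item a \emph{flexible atom} $x\,\ov M$, where $x$ is a variable;
\item a \emph{reducible atom} $R\,\ov M$ or $(\lambda x.\,L)\,M\,\ov N$.
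\end{enumerate}

\begin{definition}[HoCHC]
A \emph{goal clause} has the form $\neg A_1\lor\dots\lor\neg A_n$ with atoms $A_i$, and is written $\bot$ if $n=0$. A \emph{definite clause} has the form $G\lor R\,\ov x$, with $G$ a goal clause, $R$ a foreground symbol and $\ov x$ distinct variables. A \emph{HoCHC} is a clause of either form. A set of HoCHCs is \emph{$(\A,\F)$-satisfiable} if some expansion of $\A$ in $\F$ satisfies all its members.
\end{definition}

The order of the literals in a clause is immaterial.

\section{A Canonical Model}\label{sec:model}

\begin{assumption}
In this section and the next, $\F$ is a complete frame expanding $\A$, and $\Gamma$ is a finite or infinite set of HoCHCs.
\end{assumption}

\subsection{Successful Atoms}

We introduce new constants: $\underline a:\iota$ for each individual $a$ of $\A$, and $\topc_\rho:\rho$ for each relational type $\rho$. They serve only the analysis and never occur in clauses. A \emph{ground term} is a closed plain term over $\Sigma'$ and these constants. A ground term $t:\iota$ has a value $\sem\A t$, where $\sem\A{\underline a}=a$.

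A \emph{ground substitution} $\theta$ maps each variable to a ground term of its type, and $M\theta$ is the result of applying it to $M$. Every valuation $\alpha$ determines a ground substitution $\hat\alpha$ by
\[
\hat\alpha(x)=\underline{\alpha(x)}\quad(x:\iota),\qquad
\hat\alpha(x)=\topc_\rho\quad(x:\rho).
\]

\begin{definition}[Success]\label{def:success}
A ground atom \emph{succeeds} if it has a finite derivation tree built from the following rules.
\begin{description}
\item[(Bg)] $p\,t_1\cdots t_n$ succeeds if $p\in\Sigma$ and $p^\A$ holds of $\sem\A{t_1},\dots,\sem\A{t_n}$.
\item[(Top)] $\topc_\rho\,\ov N$ succeeds.
\item[(Beta)] $(\lambda x.\,L)\,M\,\ov N$ succeeds if $L[M/x]\,\ov N$ does.
\item[(Def)] $R\,\ov N$ succeeds if there are a clause $\neg A_1\lor\dots\lor\neg A_m\lor R\,\ov x$ in $\Gamma$ and a valuation $\gamma$ such that all the atoms $A_j(\hat\gamma[\ov x\mapsto\ov N])$ succeed.
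\end{description}
\end{definition}

Note that the head of an atom determines the last rule of any derivation of it.

\subsection{The Logical Relation}

\begin{definition}\label{def:rel}
By recursion on the argument type $\tau$, define a relation $\rel$ between $\sem\F\tau$ and the ground terms of type $\tau$.
\begin{enumerate}
\item At type $\iota$, let $a\rel t$ iff $a=\sem\A t$.
\item At type $\ov\tau\to o$, let $r\rel M$ iff $M\,\ov N$ succeeds whenever $\ov s\rel\ov N$ and $r(\ov s)=1$.
\end{enumerate}
Tuples are compared componentwise, and $\alpha\rel\theta$ means that $\alpha(x)\rel\theta(x)$ for all variables $x$.
\end{definition}

In particular, at type $o$, $1\rel A$ says that $A$ succeeds.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item At type $\tau\to\rho$, $r\rel M$ iff $r(s)\rel M\,N$ for all $s\rel N$.
\item If $r\rel L[N/x]$ then $r\rel(\lambda x.\,L)\,N$.
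\item $\alpha\rel\hat\alpha$ for every valuation $\alpha$.
\item $\bigsqcup\{r\mid r\rel M\}\rel M$ for every ground $M:\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) restates the definition, and (ii) follows from (Beta). For (iii), we have $a\rel\underline a$, and $r\rel\topc_\rho$ for every $r$ by (Top). For (iv), the join lies in $\sem\F\rho$ because $\F$ is complete. If it holds of $\ov s$, and $\ov s\rel\ov N$, then some $r\rel M$ holds of $\ov s$, so $M\,\ov N$ succeeds.
\end{proof}

\subsection{The Model}

\begin{definition}\label{def:model}
The \emph{canonical structure} $\BG$ is the expansion of $\A$ in $\F$ that interprets each foreground symbol $R:\rho$ by
\[
R^{\BG}=\bigsqcup\{r\in\sem\F\rho\mid r\rel R\}.
\]
\end{definition}

This definition is not recursive, since $\rel$ was defined without reference to any interpretation of the foreground symbols.

\begin{lemma}[Fundamental Lemma]\label{lem:fund}
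Let $M$ be a plain $\Sigma'$-term of argument type. If $\alpha\rel\theta$ then $\sem{\BG}M(\alpha)\rel M\theta$.
\end{lemma}
\begin{proof}
We use induction on $M$, for all $\alpha$ and $\theta$. If $M:\iota$, then $M$ is a 1st-order term and $\alpha(x)=\sem\A{\theta(x)}$ for each of its variables, so $\sem{\BG}M(\alpha)=\sem\A{M\theta}$. Now let $M$ have relational type.
\begin{itemize}
\item For a variable, the claim is the hypothesis.
\item For $p\in\Sigma$, it follows from (Bg).
\item For a foreground symbol, it is Lemma~\ref{lem:basic}(iv).
\item For an application, use the inductive hypothesis on both parts and Lemma~\ref{lem:basic}(i).
\item Let $M=\lambda x.\,L$ and $s\rel N$. Then $\alpha[x\mapsto s]\rel\theta[x\mapsto N]$, so comprehension and the inductive hypothesis give
\begin{align*}
\sem{\BG}M(\alpha)(s)&=\sem{\BG}L(\alpha[x\mapsto s])\\
&\rel L(\theta[x\mapsto N]).
\end{align*}
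The last term is the contractum of the redex $(M\theta)\,N$. Hence $\sem{\BG}M(\alpha)(s)\rel(M\theta)\,N$ by Lemma~\ref{lem:basic}(ii), and Lemma~\ref{lem:basic}(i) concludes.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:model}
\leavevmode
\begin{enumerate}
\item If $A$ is an atom and $\BG,\alpha\models A$, then $A\hat\alpha$ succeeds.
\item $\BG$ satisfies every definite clause of $\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Apply Lemma~\ref{lem:fund} to $\alpha\rel\hat\alpha$.

(ii) Let $\neg A_1\lor\dots\lor\neg A_m\lor R\,\ov x$ be in $\Gamma$, where $R:\rho$, and let $\alpha$ be a valuation. Define $r$ by
\[
r(\ov s)=1\quad\text{iff}\quad\BG,\alpha[\ov x\mapsto\ov s]\models A_j\text{ for all }j.
\]
By comprehension $r\in\sem\F\rho$: it is the denotation of $\lambda\ov x.\,A_1\land\dots\land A_m$ under $\alpha$, or $\top_\rho$ if $m=0$.

We claim that $r\rel R$. Suppose $\ov s\rel\ov N$ and $r(\ov s)=1$. Then $\alpha[\ov x\mapsto\ov s]\rel\hat\alpha[\ov x\mapsto\ov N]$ by Lemma~\ref{lem:basic}(iii). By Lemma~\ref{lem:fund}, every $A_j(\hat\alpha[\ov x\mapsto\ov N])$ succeeds. So $R\,\ov N$ succeeds by (Def), which proves the claim.

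Thus $r$ is one of the relations whose join is $R^{\BG}$. If $\alpha$ makes all $A_j$ true, then $r$ holds of $\alpha(\ov x)$, and so does $R^{\BG}$.
\end{proof}

\begin{example}
Take Example~\ref{ex:main} in the standard frame. The atom $\Nat\,t$ succeeds iff the value of $t$ is non-negative, so $\Nat^{\BG}$ is the characteristic function $\chi$ of $\mathbb N$. If $s\rel M$ and $s(\chi)=1$, then $M\,\Nat$ succeeds because $\chi\rel\Nat$, and therefore $U\,M$ succeeds. Hence $(s\mapsto s(\chi))\rel U$. In particular $U^{\BG}(\delta)=1$, and the non-monotone argument $\delta$ needs no special treatment.
\end{example}

\section{Resolution Proof System}\label{sec:res}

The calculus of \cite{OW19} has the following rules, in which $G$ and $G'$ are goal clauses.

\medskip
\noindent\textbf{Resolution}
\[
\frac{\neg R\,\ov M\lor G\qquad G'\lor R\,\ov x}{G\lor G'[\ov M/\ov x]}
\]
\textbf{$\beta$-Reduction}
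\[
\frac{\neg(\lambda x.\,L)\,M\,\ov N\lor G}{\neg L[M/x]\,\ov N\lor G}
\]
\textbf{Constraint refutation}
\[
\frac{\;G\;}{\bot}
\]
if $G$ has no reducible atom and some valuation makes all its background atoms true in $\A$.
\medskip

The free variables of a premise may be renamed. We only need injective renamings, and we only resolve premises with disjoint free variables. The set $\Gamma$ is \emph{refutable} if $\bot$ can be derived from it in finitely many steps; in the notation of \cite{OW19}, $\Gamma\vdash_\A^*\Gamma'\cup\{\bot\}$ for some $\Gamma'$.

\begin{proposition}[Soundness \cite{OW19}]\label{prop:sound}
If $\Gamma$ is refutable, then it is $(\A,\F')$-unsatisfiable for every frame $\F'$ expanding $\A$, complete or not.
\end{proposition}

Soundness is needed only for the corollaries, and its proof is recalled in the appendix. The main theorem of \cite{OW19} is the converse for complete frames.

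\begin{theorem}[Completeness]\label{thm:complete}
Let $\F$ be a complete frame expanding $\A$. Every $(\A,\F)$-unsatisfiable set $\Gamma$ of HoCHCs is refutable.
\end{theorem}

In view of Proposition~\ref{prop:model}, it remains to turn derivations of success into refutations.

\subsection{Lifting}

\begin{lemma}[Lifting]\label{lem:lift}
Let $G=\neg A_1\lor\dots\lor\neg A_n$ be a goal clause and $\alpha$ a valuation such that every $A_i\hat\alpha$ succeeds. Then there are goal clauses $G=G_0,\dots,G_k$ such that each $G_{l+1}$ follows from $G_l$ by $\beta$-reduction or by resolution with a clause of $\Gamma$, and constraint refutation applies to $G_k$.
\end{lemma}
\begin{proof}
Fix a derivation of each $A_i\hat\alpha$. We use induction on their total number of nodes.

Suppose $G$ has no reducible atom. If $A_i$ is a background atom, then $A_i\hat\alpha$ was derived by (Bg), so $\A,\alpha\models A_i$. Hence constraint refutation applies to $G$.

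Otherwise choose any reducible atom, say $A_1$, and write $G=\neg A_1\lor H$. There are two cases.
\begin{itemize}
\item $A_1=(\lambda x.\,L)\,M\,\ov N$. The derivation of $A_1\hat\alpha$ ends in (Beta). Substitution commutes with contracting a redex, so the premise is $(L[M/x]\,\ov N)\hat\alpha$. Let
\[
G_1=\neg L[M/x]\,\ov N\lor H,
\]
which follows from $G$ by $\beta$-reduction, and let $\alpha'=\alpha$.

\item $A_1=R\,\ov M$. The derivation of $A_1\hat\alpha$ ends in (Def), for a clause $D=\neg A'_1\lor\dots\lor\neg A'_m\lor R\,\ov x$ and a valuation $\gamma$. Rename the free variables of $D$ apart from those of $G$, and adjust $\gamma$ accordingly; the premises of (Def) are unchanged. Let
\[
G_1=H\lor\neg A'_1[\ov M/\ov x]\lor\dots\lor\neg A'_m[\ov M/\ov x]
\]
be the resolvent. Let $\alpha'$ agree with $\alpha$ on the free variables of $G$ and with $\gamma$ elsewhere. Then $H\hat\alpha'=H\hat\alpha$ and
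\[
(A'_j[\ov M/\ov x])\hat\alpha'=A'_j(\hat\gamma[\ov x\mapsto\ov M\hat\alpha]),
\]
and the atoms on the right are the premises of (Def).
\end{itemize}
In both cases, deleting the root of the derivation of $A_1\hat\alpha$ leaves us with derivations of all atoms of $G_1\hat\alpha'$, with one node fewer in total. The inductive hypothesis applies to $G_1$ and $\alpha'$.
\end{proof}

\subsection{Concluding the Completeness Proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Since $\Gamma$ is $(\A,\F)$-unsatisfiable, $\BG$ falsifies one of its clauses. By Proposition~\ref{prop:model}(ii) this is a goal clause $\neg A_1\lor\dots\lor\neg A_n$. Choose $\alpha$ with $\BG,\alpha\models A_i$ for all $i$. By Proposition~\ref{prop:model}(i) every $A_i\hat\alpha$ succeeds, and Lemma~\ref{lem:lift} gives a refutation.
\end{proof}

\begin{remark}[Selection rules]
The refutation is a single chain of goal clauses that starts in $\Gamma$. The reducible atom in the proof of Lemma~\ref{lem:lift} was arbitrary. Hence the calculus remains complete if any fixed rule prescribes which reducible atom is to be treated at each step.
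\end{remark}

\subsection{Compactness}

A refutation uses finitely many clauses, so Theorem~\ref{thm:complete} and Proposition~\ref{prop:sound} give the compactness theorem of \cite{OW19}.

\begin{corollary}
If $\Gamma$ is $(\A,\F)$-unsatisfiable, then so is some finite subset of $\Gamma$.
\end{corollary}

\section{Semantic Invariance}\label{sec:inv}

Refutability does not depend on a frame. We therefore recover the semantic invariance of \cite{OW19}, together with an explicit model in each complete frame.

\begin{theorem}\label{thm:inv}
For a set $\Gamma$ of HoCHCs, these conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is satisfiable in some frame expanding $\A$;
\item $\Gamma$ is not refutable;
\item $\BG\models\Gamma$ in every complete frame expanding $\A$;
\item $\Gamma$ is satisfiable in the standard frame over $\A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Soundness gives (i)$\Rightarrow$(ii). The proof of Theorem~\ref{thm:complete} refutes $\Gamma$ whenever $\BG\not\models\Gamma$, which gives (ii)$\Rightarrow$(iii). The standard frame is complete, so (iii)$\Rightarrow$(iv)$\Rightarrow$(i).
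\end{proof}

The monotone and continuous frames are complete \cite{OW19}, so they fall under (iii). Observe also that $\BG$ depends only on the definite clauses of $\Gamma$. It is thus a canonical model: it satisfies every goal clause that is consistent with them.

\section{Compact Theories}\label{sec:compact}

Ong and Wagner also allow the background theory to be a set $\Th$ of $\Sigma$-structures. Call $\Gamma$ \emph{$\Th$-satisfiable} if it meets the conditions of Theorem~\ref{thm:inv} for some $\A\in\Th$. The \emph{background part} of a goal clause is obtained by keeping only its background atoms. The set $\Th$ is \emph{compact} if every $\Th$-unsatisfiable set of goal clauses made of background atoms has a finite $\Th$-unsatisfiable subset. The third rule is replaced by the following.

\medskip
\noindent\textbf{Compact constraint refutation}
\[
\frac{G_1\quad\cdots\quad G_n}{\bot}
\]
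if no $G_i$ has a reducible atom and the set of their background parts is $\Th$-unsatisfiable.

\begin{theorem}[\cite{OW19}]\label{thm:compact}
Let $\Th$ be compact. A set of HoCHCs is $\Th$-unsatisfiable iff it is refutable in the modified calculus.
\end{theorem}

Their short deduction of this from Theorem~\ref{thm:complete} needs no change, and is included in the appendix.

\section{Related Work}\label{sec:related}

\paragraph{Completeness for HoCHC}
The calculus and the theorem are due to Ong and Wagner \cite{OW19}. So is the treatment of flexible atoms by the everywhere true relation, which has a precedent in Nadathur and Miller's higher-order Horn clauses \cite{NM90}. Our contribution is the proof. We bypass their results on quasi-monotonicity and quasi-continuity, and we do not claim that $\BG$ equals the limit of their iteration.

Other work reaches related conclusions through restricted semantics. Cathcart Burn et al.\ \cite{BOR18} pass between standard and monotone models by adjoint maps. Pham et al.\ \cite{PRO18} use the continuous semantics to justify defunctionalisation. Charalambidis et al.\ \cite{CHRW13} prove a different calculus, without a background theory, complete for a domain-theoretic semantics. Definition~\ref{def:model} works in the given frame and needs no such passage.

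\paragraph{Ground Semantics of Higher-order Programs}
Definition~\ref{def:success} is a version of Bezem's semantics \cite{B99}, which takes the least model of the ground instances of a program. The closest precedent for Sec.~\ref{sec:model} is the work of Charalambidis, Rondogiannis and Symeonidou \cite{CRS15}. They use a type-indexed relation between denotations and ground terms to show that Bezem's semantics agrees on ground atoms with the least monotone model. Their programs have no abstractions, no background theory and no relational variables local to a clause body, and their argument draws on a monotonicity theorem of Bezem. Here, closure of $\rel$ under joins supplies the model, and the constants $\topc_\rho$ are related to every relation, monotone or not.

\paragraph{Logical Relations}
Definition~\ref{def:rel} and Lemma~\ref{lem:fund} follow the pattern of adequacy proofs for typed languages, which go back to Tait \cite{T67} and Plotkin \cite{P77}; see \cite{W93} for the formulation by a relation between values and terms. In those proofs recursion already has a meaning as a least fixed point, and one shows that this meaning is related to the program. For satisfiability any model will do, so we can use the relation to \emph{define} the meaning.

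\paragraph{SLD-resolution}
Induction on the total size of derivation trees is St\"ark's method \cite{S90} for proving 1st-order SLD-resolution complete. Lemma~\ref{lem:lift} adapts it to constraints and $\beta$-reduction. No unification is involved, because the arguments in the head of a definite clause are distinct variables.

\section{Conclusion and Future Directions}

The completeness of resolution for HoCHC follows from a fundamental lemma and a lifting lemma. Of the frame, the proof uses only comprehension and the existence of one join for each foreground symbol.

\paragraph*{Future work}
The argument seems well suited to mechanisation. It may also help in studying extensions of HoCHC, where a new construct would call for a rule of success and a corresponding case in each of the two lemmas.

\appendix

The two arguments below are from \cite{OW19}. Neither is used in the proof of Theorem~\ref{thm:complete}.

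\subsection{Supplementary Material for Sec.~\ref{sec:res}}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Let $\B$ be an expansion of $\A$ in $\F'$. We show that each rule preserves truth in $\B$. For plain terms, a routine induction gives
\[
\sem\B{L[\ov M/\ov x]}(\alpha)=\sem\B L(\alpha[\ov x\mapsto\sem\B{\ov M}(\alpha)]).
\]
With comprehension, this shows that $\beta$-reduction preserves denotations.

For resolution, suppose that $\B\models G'\lor R\,\ov x$ and that $\alpha$ falsifies $G\lor G'[\ov M/\ov x]$. Then $\alpha[\ov x\mapsto\sem\B{\ov M}(\alpha)]$ falsifies $G'$ and so satisfies $R\,\ov x$. Hence $\alpha$ falsifies $\neg R\,\ov M\lor G$.

Finally, let $G$ be a goal clause without reducible atoms. Giving every variable of relational type $\rho$ the value $\top_\rho$ makes all flexible atoms true and does not affect background atoms. Therefore
\begin{equation}\label{eq:bg}
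\B\models G\ \text{ implies that $\A$ satisfies its background part.}
\end{equation}
So constraint refutation never applies to a clause true in $\B$.
\end{proof}

\subsection{Supplementary Material for Sec.~\ref{sec:compact}}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Soundness follows as above, using \eqref{eq:bg} for each premise of the new rule.

Conversely, let $\Gamma$ be $\Th$-unsatisfiable. For each $\A\in\Th$, Theorem~\ref{thm:complete} provides a goal clause $G_\A$ without reducible atoms whose background part is not satisfied by $\A$. It is derived from $\Gamma$ by resolution and $\beta$-reduction alone, and these rules do not depend on $\A$. The background parts of all the $G_\A$ form an $\Th$-unsatisfiable set. By compactness, finitely many of them already do. Derive the corresponding clauses $G_\A$ and apply compact constraint refutation.
\end{proof}

\end{document}
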